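\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cd}{\textbf{cd}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\zero}{{\hat 0}}
\newcommand{\one}{{\hat 1}}
\newcommand{\degd}{\deg_{\mathbf d}}
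\newcommand{\rchi}{\widetilde{\chi}}
\newcommand{\rev}{\mathrm{rev}}
\DeclareMathOperator{\codim}{codim}

\title{Signs and lower bounds for the $\mathbf{cd}$-index of manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound every coefficient of the \cd-index of a connected regular CW homology manifold from below by an explicit linear form in its Betti numbers. The manifold need not be partitionable or simplicial. We then determine, in every dimension, exactly which \cd-words have a non-negative coefficient for all such manifolds, and show that all other coefficients are unbounded below. In particular, the \cd-index is non-negative for all connected manifolds of a given dimension if and only if that dimension is at most three.
\end{abstract}

\maketitle

\section{Introduction}

The flag $f$-vector of a graded poset counts its chains by rank set. For an Eulerian poset, these numbers can be stored without redundancy in the \cd-index, a polynomial in two noncommuting variables introduced by Fine and studied by Bayer and Klapper \cite{BK}. The signs of its coefficients depend on topology. Stanley \cite{St} proved non-negativity for $S$-shellable spheres, and Karu \cite{Ka} proved it for all Gorenstein* posets. At the other extreme, Bayer \cite{Ba} determined the few words whose coefficient is non-negative for every Eulerian poset, and showed that the other coefficients have no lower bound.

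Manifolds lie between these extremes. Novik \cite{No} studied the odd-dimensional simplicial case. Juhnke-Kubitzke, Samper and Venturello \cite{JSV} extended the \cd-index to semi-Eulerian posets, and hence to manifolds of any dimension. Using the inequalities of Novik and Swartz \cite{NS}, they proved non-negativity for connected \emph{simplicial} homology manifolds, with lower bounds in terms of Betti numbers. Caster, Guyer and Samper \cite{CGS} proved non-negativity for posets that admit a recursive decomposition called an $SE$-partition, and Guyer and Waugh \cite{GW} turned that recursion into a combinatorial interpretation. The paper \cite{CGS} leaves open the problem of proving non-negativity, or at least lower bounds, for arbitrary regular CW homology manifolds.

In this article we settle that problem. Write a \cd-word as
\begin{equation}\label{eq:word}
w=\bc^{s_0}\,\bd\,\bc^{s_1}\,\bd\cdots\bd\,\bc^{s_k},
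\end{equation}
and call $s_0,\dots,s_k\ge 0$ its \emph{block lengths}. Put $s_I=\sum_{i\in I}s_i$. Given Betti numbers $\beta_j$ over a field $\FF$, put $E_0=0$ and
\[
E_j=\beta_j-\beta_{j-1}+\dots+(-1)^{j-1}\beta_1\qquad(j\ge1).
\]
We write $[w]\Phi(\Omega)$ for the coefficient of $w$ in the \cd-index of $\Omega$, as defined in \cite{JSV}. Our first theorem is the lower bound.

\begin{maintheorem}\label{thm:A}
Let $\Omega$ be a connected homology manifold of dimension $n-1$ over $\FF$. For every word \eqref{eq:word} of degree $n$ with $k\ge1$,
\[
[w]\Phi(\Omega)\ \ge \sum_{I\subseteq\{0,\dots,k-1\}}E_{k-1+s_I}.
\]
\end{maintheorem}

For homology spheres this is Karu's theorem. It also gives non-negativity for every regular CW decomposition of a torus, of a real projective space, or of a closed connected $3$-manifold. The proof follows Karu's sheaf-theoretic recursion, in the form developed in \cite{EK,MY}. The new point is to compute the cohomology that survives each step when the sheaf is only locally Cohen--Macaulay.

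The bound can be negative, and this is not a defect of the proof. Call a word \eqref{eq:word} of degree $n$ \emph{safe} if one of the following holds:
\begin{enumerate}[(i)]
\item $s_i=1$ for some $i<k$; or $s_k=1$ and $s_i$ is odd for some $i<k$;
\item $w$ is one of $\bc^n$, $\bd\bc^{n-2}$, $\bd^2\bc^{n-4}$;
\item $n$ is even and $w$ is one of $\bc^{n-2}\bd$, $\bc^{n-4}\bd^2$, $\bd\bc^{n-4}\bd$.
\end{enumerate}
For even $n$, that is, for odd-dimensional manifolds, condition (i) just says that some block has length one. Our second theorem is the analogue of Bayer's classification for manifolds.

\begin{maintheorem}\label{thm:B}
Let $w$ be a \cd-word of degree $n\ge2$.
\begin{enumerate}[(1)]
\item If $w$ is safe, then $[w]\Phi(\Omega)\ge0$ for every connected homology manifold $\Omega$ of dimension $n-1$.
\item If $w$ is not safe, then $[w]\Phi$ is unbounded below on regular CW decompositions of closed connected PL manifolds of dimension $n-1$.
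\end{enumerate}
\end{maintheorem}

All words of degree at most $4$ are safe, while $\bc^2\bd\bc^{n-4}$ is unsafe for every $n\ge5$. Hence the partitionability hypothesis in the non-negativity theorem of \cite{CGS} can be dropped for connected manifolds of dimension at most three, and in no higher dimension. We note that our theorems do not cover those $SE$-partitionable posets that are not homology manifolds. The examples in part (2) come from iterated cyclic branched covers of spheres. Topologically this is the classical suspension construction behind Brieskorn manifolds (see \cite{KN}); our task is to give these covers economical cell structures.

Section~\ref{sec:prelim} fixes notation and gives a recursion for individual coefficients. Section~\ref{sec:lower} proves Theorem~\ref{thm:A} and Theorem~\ref{thm:B}(1). Section~\ref{sec:neg} proves Theorem~\ref{thm:B}(2). Section~\ref{sec:future} lists open questions.

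\section{Preliminaries}\label{sec:prelim}

All posets are finite, and $\rho$ denotes the rank function. Extending scalars does not change Betti numbers, so we assume that $\FF$ is infinite. A bounded graded poset is \emph{Gorenstein*} if it is Eulerian and Cohen--Macaulay over $\FF$.

\begin{definition}
A bounded graded poset $\Omega$ of rank $n+1\ge3$ is a \emph{homology manifold} of dimension $n-1$ if all its intervals other than $\Omega$ itself are Gorenstein*. Its connectedness, Betti numbers $\beta_j$ and Euler characteristic $\chi$ are those of the order complex of $\Omega\setminus\{\zero,\one\}$.
\end{definition}

These are the semi-Eulerian Buchsbaum posets. They include the face posets of all regular CW decompositions of closed manifolds, where $\zero$ is the empty cell, $\one$ is adjoined, and $\rho(x)=\dim x+1$.

Let $\ba,\bb$ be noncommuting variables and put
\[
\bc=\ba+\bb,\qquad \bd=\ba\bb+\bb\ba,\qquad \be=\ba-\bb,\qquad\text{so that}\qquad \be^2=\bc^2-2\bd .
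\]
The \emph{weight} of a chain in $\Omega\setminus\{\zero,\one\}$ is the word of length $n$ with $\bb$ at the ranks of the chain and $\be$ elsewhere. The sum of all weights is the \textbf{ab}-index $\Psi(\Omega)$. If $\Omega$ is Eulerian, then $\Psi(\Omega)$ is a polynomial $\Phi(\Omega)$ in $\bc$ and $\bd$ \cite{BK}. For semi-Eulerian $\Omega$, put $\eta(\Omega)=\chi(\Sph^{n-1})-\chi(\Omega)$, which is zero when $n$ is even. By \cite{JSV},
\begin{equation}\label{eq:JSV}
\Phi(\Omega)=\Psi(\Omega)+\eta(\Omega)\,\be^{n-1}\bb
\end{equation}
is a polynomial in $\bc$ and $\bd$. This is the \emph{\cd-index} of $\Omega$. We write $|w|$ for the degree of a word, where $\bd$ has degree $2$. We write $\degd$ for the largest number of $\bd$'s in a word of a \cd-polynomial.

It will be useful to split the \cd-index into contributions of single cells. A \emph{cell poset} (a quasi CW-poset in \cite{MY}) is a poset $P$ with minimum $\zero$ all of whose intervals are Gorenstein*. We write $\Phi[y,x]$ for the \cd-index of an interval, and $\Phi(x)=\Phi[\zero,x]$. For $\varphi\colon P\to\mathbb Z$, define
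\[
\Psi_n(\varphi)=\varphi(\zero)\,\be^n+\sum_{1\le\rho(x)\le n}\varphi(x)\,\Phi(x)\,\bb\,\be^{n-\rho(x)} .
\]
Define also a function $D_m\varphi$, which vanishes above rank $m$, by
\[
(D_m\varphi)(x)=-\varphi(x)+\sum_{y\ge x,\ \rho(y)\le m+1}(-1)^{m+1-\rho(y)}\varphi(y)\qquad(\rho(x)\le m).
\]
We identify subsets of $P$ with their indicator functions, and write $\delta_x$ for $\{x\}$. The next lemma is the numerical part of the method of \cite{Ka,EK,MY}.

\begin{lemma}\label{lem:rec}
There are unique \cd-polynomials $\Phi_n(\varphi)$ and $\Theta_{n-1}(\varphi)$ with $\Psi_n(\varphi)=\Phi_n(\varphi)+\Theta_{n-1}(\varphi)\,\bb$. Put $\lambda_w(\varphi)=[w]\Phi_{|w|}(\varphi)$. Then:
\begin{enumerate}[(a)]
\item $\Phi_{n+1}(\varphi)=\Phi_n(\varphi)\,\bc+\Theta_{n-1}(\varphi)\,\bd$.
\item $\lambda_1(\varphi)=\varphi(\zero)$ for the empty word, $\lambda_{w\bc}(\varphi)=\lambda_w(\varphi)$, and $\lambda_{w\bd}(\varphi)=\lambda_w(D_{|w|}\varphi)$.
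\item For $x\neq\zero$, the polynomial $\Phi_n(\delta_x)$ depends only on $[\zero,x]$. It vanishes if $\rho(x)\ge n$, and otherwise
\[
\degd\Phi_n(\delta_x)\le\degd\Phi(x)+\lfloor (n-\rho(x)+1)/2\rfloor .
\]
\item The number $\varepsilon(w):=\lambda_w(\delta_\zero)$ equals $(-2)^k$ if $s_0,\dots,s_{k-1}$ are all even, and equals $0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Let a bar denote the exchange of $\ba$ and $\bb$, which fixes \cd-polynomials. If $A+B\bb=0$ for \cd-polynomials $A,B$, then also $A+B\ba=0$, so $B=A=0$. This gives uniqueness. Next, $\Psi_{n+1}(\varphi)-\Psi_n(\varphi)\be$ is a \cd-polynomial times $\bb$, and
\[
(A+B\bb)\,\be=(A\bc+B\bd)-(2A+B\bc)\,\bb .
\]
Existence and (a) follow by induction. The same identity writes $\bb\be^{n-\rho(x)}$ as $A+B\bb$ with $A$ of degree $n-\rho(x)+1$, and this gives (c).

For (b), put $\varphi^\vee=\varphi+D_m\varphi$. We claim that $\Psi_{m+1}(\varphi^\vee)=\overline{\Psi_{m+1}(\varphi)}$. By linearity we may take $\varphi=\delta_y$ with $i=\rho(y)\le m+1$. Then $\varphi^\vee$ is $(-1)^{m+1-i}$ times the indicator function of $[\zero,y]$. For $y\ne\zero$ we have $\Psi_i([\zero,y])=\Phi(y)(\be+\bb)=\Phi(y)\ba$, so both sides equal $\Phi(y)\,\ba\,(-\be)^{m+1-i}$. For $y=\zero$ both sides equal $(-\be)^{m+1}$. The claim gives
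\[
\Psi_m(D_m\varphi)\,\be=\Psi_{m+1}(\varphi^\vee-\varphi)=\Theta_m(\varphi)\,\be .
\]
So $\Psi_m(D_m\varphi)$ is a \cd-polynomial, and $\Theta_m(\varphi)=\Phi_m(D_m\varphi)$. Now (b) follows from (a). Finally, (d) follows from (b), because $D_m\delta_\zero=((-1)^{m+1}-1)\delta_\zero$.
\end{proof}

Let $\Omega$ be a homology manifold of dimension $n-1$ and put $P=\Omega\setminus\{\one\}$. Then $\Psi_n(P)=\Psi(\Omega)$, so \eqref{eq:JSV} and uniqueness give $\Phi(\Omega)=\Phi_n(P)$. If $\Omega$ is Eulerian, then moreover $\Phi_{n+1}(P)=\Phi(\Omega)\bc$.

The correction in \eqref{eq:JSV} is not symmetric under poset duality $\Omega\mapsto\Omega^*$. We therefore also use the \cd-polynomial
\[
\bar\Phi(\Omega)=\Psi(\Omega)-\tfrac12\eta(\Omega)\,\be^n=\Phi(\Omega)-\tfrac12\eta(\Omega)\,\be^{n-1}\bc
\]
(compare \cite{Eh}). For odd $n$ we have $\Phi_n(\delta_\zero)=\be^{n-1}\bc$. Writing $w^\rev$ for the reversed word, we obtain
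\begin{equation}\label{eq:sym}
[w]\Phi(\Omega)=[w]\bar\Phi(\Omega)+\tfrac12\eta(\Omega)\varepsilon(w),\qquad [w]\bar\Phi(\Omega^*)=[w^\rev]\bar\Phi(\Omega).
\end{equation}
In particular,
\begin{equation}\label{eq:dual}
[w]\Phi(\Omega)=[w^\rev]\Phi(\Omega^*)\quad\text{if $n$ is even or $w$ has two blocks of odd length.}
\end{equation}

\section{Lower Bounds}\label{sec:lower}

\subsection{A Motivating Example}
Let $\Omega$ be a connected regular CW manifold and let $w=\bc^m\bd\bc^{s}$. By Lemma~\ref{lem:rec}, the coefficient of $w$ is $(-1)^m\rchi-1$, where $\rchi$ is the reduced Euler characteristic of the $m$-skeleton. If $Z$ is the space of cellular $m$-boundaries of $\Omega$, this says that
\[
[w]\Phi(\Omega)=(\dim Z-1)+E_m .
\]
There is an $(m+1)$-cell, so $Z\neq0$ and the coefficient is at least $E_m$. For a word with several $\bd$'s, we will turn this computation into a sheaf and repeat it once for each $\bd$.

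\subsection{Admissible Sheaves}
Fix a cell poset $P$. It has an incidence function, that is, a choice of nonzero scalars $[x:y]$ on the cover relations that makes the cellular coboundary square to zero. The resulting complex computes the reduced cohomology of the order complex of $P\setminus\{\zero\}$. The same holds for the subposets $P_{\ge x}$ and $[x,y]$; see \cite[Section~3]{MY}. In particular, the complex with basis $[x,y]$ is exact when $x<y$. We normalize so that $[\zero:v]=1$ for all atoms $v$.

A \emph{sheaf} $F$ consists of finite-dimensional vector spaces $F_x$ and compatible linear maps $F_x\to F_y$, written $f\mapsto f|_y$, for $x\le y$. (This is dual to the convention of \cite{Ka,MY}.) We write $\dim F$ for the function $x\mapsto\dim F_x$. For $x\in P$, put
\[
C^i_x(F)=\bigoplus_{y\ge x,\ \rho(y)=i}F_y .
\]
The coboundary $\partial^*$ sends $f\in F_y$ to $\sum_z[y:z]\,f|_z$, and $H^i_x(F)$ denotes the cohomology.

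\begin{definition}
Let $n\ge2$. A sheaf $F$ is \emph{admissible of rank $n$} if it vanishes above rank $n$, if $H^i_x(F)=0$ for all $x\ne\zero$ and $i\ne n$, and if $H^0_\zero(F)=H^1_\zero(F)=0$. For $0\le j\le n-2$ we then put
\[
\beta_j(F)=\dim H^{j+1}_\zero(F),\qquad E_j(F)=\sum_{i=1}^j(-1)^{j-i}\beta_i(F),
\]
and we put $E_{-1}(F)=0$.
\end{definition}

If $\Omega$ is a connected homology manifold of dimension $n-1$, then the constant sheaf $\FF$ on $\Omega\setminus\{\one\}$ is admissible of rank $n$. Its numbers $\beta_j(F)$ are the reduced Betti numbers of $\Omega$.

\subsection{Admissible Sheaves and the \cd-index}
The following proposition realizes the operator $D_m$ by a sheaf, up to an error at $\zero$. The sheaf $Q$ and the generic map in Step~2 are Karu's \cite{Ka}. We include the argument because our sheaves are not Cohen--Macaulay.

\begin{proposition}\label{prop:Q}
Let $F$ be admissible of rank $n$ and let $0\le m\le n-2$. Write $\beta_j=\beta_j(F)$ and $E_j=E_j(F)$. There is a sheaf $Q$, vanishing above rank $m$, such that:
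\begin{enumerate}[(a)]
\item $D_m(\dim F)=\dim Q-E_{m-1}\delta_\zero$;
\item $\dim Q_\zero\ge\beta_m$;
\item $H^i_x(Q)=0$ for $x\ne\zero$ and $i\neq m$;
\item if $m\ge2$, then $H^0_\zero(Q)=0$, $\dim H^1_\zero(Q)=\beta_1$, and
\[
\dim H^{j+1}_\zero(Q)=\beta_{j+1}+\beta_{m-j}\qquad(1\le j\le m-2).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F'$ be the sheaf obtained from $F$ by setting the stalks above rank $m+1$ to zero. Then $H^i_x(F')=H^i_x(F)$ for $i\le m$. We construct a dual sheaf $G$, embed $F'$ in it, and take the cokernel.

\medskip\noindent\textbf{Step 1: The dual sheaf.}
Let $L_i$ be the sheaf with stalks $(L_i)_x=C^i_x(F)^*$ and with projections as its maps. The transposes of the coboundaries are sheaf maps $\partial\colon L_i\to L_{i-1}$. Put $G=\ker(L_{m+1}\to L_m)$. Taking Euler characteristics in the complexes $C_x(F')$ gives
\begin{equation}\label{eq:dimG}
\dim G-\dim F'=D_m(\dim F)+E_{m-1}\delta_\zero .
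\end{equation}

The sheaf $L_i$ is the direct sum, over the elements $y$ of rank $i$, of the constant sheaves on $[\zero,y]$ with stalk $F_y^*$. Hence $C_x(L_i)$ is exact unless $i=\rho(x)$, in which case its cohomology lies in degree $i$. Apply $C_x$ to the complex $L_{m+1}\to\dots\to L_0$, with $L_i$ placed in degree $m+1-i$. The resulting double complex therefore has no total cohomology in degrees at most $m$.

On the other hand, this complex of sheaves has cohomology $G$ in degree $0$. In degree $q\ge1$ its cohomology is supported at $\zero$, with stalk $H^{m+1-q}_\zero(F)^*$. So the other spectral sequence of the double complex consists of a single row when $x\ne\zero$, and of one row and one column when $x=\zero$. For $i\le m$ it yields
\begin{equation}\label{eq:HG}
H^i_x(G)\cong\begin{cases}H^{m+2-i}_\zero(F)^*&\text{if $x=\zero$ and $i\ge2$},\\ 0&\text{otherwise.}\end{cases}
\end{equation}

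\medskip\noindent\textbf{Step 2: The embedding.}
Choose a bilinear form $\theta_y$ on $F_y$ for each $y$ of rank $m+2$. Let $T$ be the truncation of $L_{m+2}$ to ranks at most $m+1$. The forms define a sheaf map $F'\to T$ by $f\mapsto(\theta_y(f|_y,\cdot))_y$. Composing with $\partial$ gives $\iota\colon F'\to G$. Explicitly, for $f\in F_x$ and $u\in C^{m+1}_x(F)$,
\[
\iota(f)(u)=\sum_y\theta_y\big(f|_y,(\partial^*u)_y\big).
\]
We claim that $\iota$ is injective for generic forms. Injectivity at a given $x$ is a Zariski open condition and $\FF$ is infinite. It thus suffices to find, for each $x$ of rank at most $m+1$, one choice that works at $x$.

Let $y_1,y_2,\dots$ be the elements of rank $m+2$ above $x$. Since $H_z^{\rho(z)}(F)=0$ whenever $\rho(z)<n$, the map $F_x\to\bigoplus_lF_{y_l}$ is injective. By row reduction, $F_x$ has a basis $(f_\alpha)$ with indices $l(\alpha)$ such that:
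\begin{itemize}
\item $f_\alpha|_{y_l}=0$ for $l<l(\alpha)$;
\item for each $l$, the vectors $f_\alpha|_{y_l}$ with $l(\alpha)=l$ are linearly independent.
\end{itemize}
Let $\theta^0_l$ be a form on $F_{y_l}$ for which these vectors are orthonormal. Pick $z_\alpha$ of rank $m+1$ with $x\le z_\alpha<y_{l(\alpha)}$, and put $u_\alpha=[z_\alpha:y_{l(\alpha)}]^{-1}f_\alpha|_{z_\alpha}$. Then $(\partial^*u_\alpha)_{y_l}$ is a multiple of $f_\alpha|_{y_l}$ for every $l$, and equals it for $l=l(\alpha)$. Take $\theta_{y_l}=t^{2l}\theta^0_l$. The matrix with entries
\[
t^{-l(\alpha)-l(\alpha')}\,\iota(f_\alpha)(u_{\alpha'})
\]
is polynomial in $t$ and is the identity at $t=0$. It is therefore invertible for some $t\ne0$, which proves the claim.

\medskip\noindent\textbf{Step 3: The cokernel.}
Put $Q=G/\iota(F')$. By \eqref{eq:dimG}, it vanishes above rank $m$ and satisfies (a). The image of $F_\zero$ lies in $\partial((L_{m+2})_\zero)$, so $Q_\zero$ surjects onto $H^{m+1}_\zero(F)^*$. This is (b). Part (c) follows from \eqref{eq:HG} and the long exact sequence.

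Finally, $C_\zero(L_{m+2})$ is exact, so $H^i_\zero(T)=0$ for $i\le m$. Since $\iota$ factors through $T$, it induces zero on $H^i_\zero$ for $i\le m$. For $i\le m-1$ we obtain exact sequences
\[
0\to H^i_\zero(G)\to H^i_\zero(Q)\to H^{i+1}_\zero(F)\to0,
\]
and (d) follows from \eqref{eq:HG}.
\end{proof}

Applied to the constant sheaf, the next result is Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:sheaf}
Let $F$ be admissible of rank $n$, and let $w$ be a word \eqref{eq:word} with $k\ge1$ and $|w|\le n$. Then
\[
\lambda_w(\dim F)\ge\sum_{I\subseteq\{0,\dots,k-1\}}E_{k-1+s_I}(F).
\]
\end{theorem}

\begin{proof}
Write $w=v\bd\bc^{s_k}$ and $m=|v|$, and take $Q$ from Proposition~\ref{prop:Q}. Write $E_j=E_j(F)$ and $\beta_j=\beta_j(F)$. We use induction on $k$. If $k=1$, then $m=s_0$ and
\[
\lambda_w(\dim F)=\dim Q_\zero-E_{m-1}\ge\beta_m-E_{m-1}=E_0+E_m .
\]

Let $k\ge2$, so that $m\ge2$. Form $\widehat Q$ by replacing the stalk $Q_\zero$ with the kernel of $C^1_\zero(Q)\to C^2_\zero(Q)$. An element of this kernel is a family, indexed by the atoms, whose members agree on elements of rank $2$. The elements of ranks $1$ and $2$ in any interval $[\zero,y]$ form a connected graph. Hence such a family has a well-defined restriction to each $y\neq\zero$, and $\widehat Q$ is a sheaf. By Proposition~\ref{prop:Q}, it is admissible of rank $m$, and
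\[
D_m(\dim F)=\dim\widehat Q-\kappa\,\delta_\zero,\qquad \kappa=E_1+E_{m-1}.
\]
Moreover,
\begin{equation}\label{eq:EQ}
E_j(\widehat Q)=E_{j+1}+E_{m-1-j}-(-1)^j\kappa\qquad(0\le j\le m-2).
\end{equation}
Indeed, both sides vanish for $j=0$, and on both sides the values at $j-1$ and $j$ add up to $\beta_{j+1}+\beta_{m-j}$.

For $J\subseteq\{0,\dots,k-2\}$, put $j(J)=k-2+s_J$. Let $J^c$ be the complement of $J$ in $\{0,\dots,k-1\}$. Since $m=2(k-1)+s_0+\dots+s_{k-1}$, we have
\[
j(J)+1=k-1+s_J,\qquad m-1-j(J)=k-1+s_{J^c}.
\]
The sets $J$ and $J^c$ together run once through all subsets of $\{0,\dots,k-1\}$. Also, by Lemma~\ref{lem:rec}(d),
\[
\sum_J(-1)^{j(J)}=(-1)^{k}\prod_{i=0}^{k-2}\big(1+(-1)^{s_i}\big)=-\varepsilon(v).
\]
The induction hypothesis and \eqref{eq:EQ} now give
\[
\lambda_w(\dim F)=\lambda_v(\dim\widehat Q)-\kappa\,\varepsilon(v)\ \ge\ \sum_JE_{j(J)}(\widehat Q)-\kappa\,\varepsilon(v)=\sum_{I\subseteq\{0,\dots,k-1\}}E_{k-1+s_I}.\qedhere
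\]
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Theorem~\ref{thm:B}(1)]
Suppose that $s_i=1$ for some $i<k$. In Theorem~\ref{thm:A}, pair each set $I\not\ni i$ with $I\cup\{i\}$. Each pair contributes $E_j+E_{j+1}=\beta_{j+1}\ge0$ for some $j$. If instead $s_k=1$ and another block has odd length, apply this to $w^\rev$ and $\Omega^*$, using \eqref{eq:dual}.

The coefficient of $\bc^n$ is $1$. The bounds for $\bd\bc^{n-2}$ and $\bd^2\bc^{n-4}$ are $0$ and $4\beta_1$. When $n$ is even, \eqref{eq:dual} gives the same bounds for the reversed words.

It remains to treat $\bd\bc^{n-4}\bd$ with $n$ even, whose bound is $2\beta_1+2E_{n-3}$. Here $0=\chi=1+E_{n-2}-\beta_{n-1}$. A connected homology manifold has $\beta_{n-1}\le1$, so $E_{n-2}\le0$. Therefore $E_{n-3}=\beta_{n-2}-E_{n-2}\ge0$.
\end{proof}

\begin{corollary}
A connected homology manifold of dimension $n-1$ has a non-negative \cd-index if $n\le4$, or if $E_j\ge0$ for $1\le j\le n-2$.
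\end{corollary}

\begin{proof}
Every word of degree at most $4$ is safe. The second claim is immediate from Theorem~\ref{thm:A}.
\end{proof}

The second condition depends only on the underlying space. Over $\mathbb Q$ it holds for real projective spaces, where $E_j=0$, and for the $(n-1)$-torus, where $E_j=\binom{n-2}{j}-(-1)^j$. More generally, Theorem~\ref{thm:A} shows that each coefficient is bounded below over all regular CW decompositions of any one closed connected manifold.

\section{Negative Coefficients}\label{sec:neg}

In this section, a \emph{complex} is a regular CW complex whose closed cells are PL balls. It includes the empty cell $\zero$. Manifolds, balls and spheres are compact and PL, and $\rchi=\chi-1$. We use the following standard facts; see \cite{RS} and \cite[Section~4.7]{BLSWZ}.
\begin{itemize}
\item Two manifolds of equal dimension, glued along a codimension-zero submanifold of their boundaries, form a manifold. Two balls glued in this way along a ball form a ball. Two balls glued along their whole boundaries form a sphere.
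\item A collapsible manifold is a ball.
\item The closure of the complement of a codimension-zero submanifold of a sphere is a manifold with the same boundary.
\item A complex $M$ that is a closed manifold has a dual complex $M^*$, with the same underlying manifold and the dual face poset.
\end{itemize}
We also use the prism formula of Ehrenborg and Readdy \cite{ER}. For a Gorenstein* poset $\Omega$, the prism has \cd-index $\Phi(\Omega)\bc+\mathcal D(\Phi(\Omega))$, where $\mathcal D$ is the derivation with $\mathcal D(\bc)=2\bd$ and $\mathcal D(\bd)=\bc\bd+\bd\bc$. Moreover,
\begin{equation}\label{eq:ER}
\mathcal D(\Phi(\Omega))=\sum_{\zero<y<\one}\Phi[\zero,y]\,\bd\,\Phi[y,\one].
\end{equation}

\subsection{A Motivating Example}
Let $Z$ be the $(n-2)$-sphere with two cells in each dimension, so that $\Phi(Z)=\bc^{n-1}$. Let $M$ be the product of $Z$ with a circle having two vertices and two edges. Put $I=[0,1]$, and let $U$ be the set of cells $x\times\{1\}$ and $x\times I$ with $x\in Z\setminus\{\zero\}$.

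The boundary of the prism over a cell bounded by $Z$ consists of $Z$, $U$ and two facets. By Lemma~\ref{lem:rec}(c) and the prism formula, $\Phi_n(U)=\mathcal D(\bc^{n-1})$. Since $M$ consists of $\zero$ and two copies of $U$,
\begin{equation}\label{eq:product}
\Phi(M)=\Phi_n(\delta_\zero)+4\sum_{i=0}^{n-2}\bc^i\bd\bc^{n-2-i}.
\end{equation}
Thus $[w]\Phi(M)=\varepsilon(w)$ for every word with $k\ge2$. For instance, $\Sph^1\times\Sph^4$ has a regular CW decomposition with $40$ cells and $[\bd^3]\Phi=-8$.

\begin{remark}\label{rem:sharp}
For $\Sph^1\times\Sph^{n-2}$ we have $E_j=(-1)^{j-1}$ for $1\le j\le n-3$. When $k\ge2$, the bound in Theorem~\ref{thm:A} is therefore $\sum_I(-1)^{k+s_I}=\varepsilon(w)$. So $M$ attains the bound for all words with at least two $\bd$'s at once.
\end{remark}

This example says nothing about words with $\varepsilon(w)=0$. To reach every unsafe word, we build a manifold by reading the word from left to right. Each $\bc$ will correspond to a thickening, and each $\bd$ to a branched cover.

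\subsection{Pairs and Two Operations}
Let $A$ be a subcomplex of a complex $Y$. The \emph{pinched product} $Y\times_AI$ has the cells of $A$, together with cells $y\times\{0\}$, $y\times\{1\}$ and $y\times I$ for each cell $y\notin A$. We realize it as
\[
\{(u,t): u\in Y,\ 0\le t\le f(u)\},
\]
where $f\ge0$ is a PL function with zero set $A$. It collapses to $Y\times\{0\}$.

If $Y$ is a manifold and $A\subseteq\partial Y$, then $Y\times_AI$ is a manifold, and hence a ball when $Y$ is a ball. Indeed, away from $A$ it is locally a product. At a point of $A$, its link is a pinched product of the link in $Y$, which is a ball by induction on the dimension. In particular, the closed cells $y\times I$ are always balls, so $Y\times_AI$ is a complex.

\begin{lemma}\label{lem:pinch}
For a cell $x\notin A$, the cell $x\times I$ of $Y\times_AI$ satisfies
\[
\Phi(x\times I)=\Phi(x)\,\bc+\sum_{y<x,\ y\notin A}\Phi(y)\,\bd\,\Phi[y,x].
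\]
\end{lemma}

\begin{proof}
Fix a chain in $(\zero,x)$ of weight $W$, and let $y_1<\dots<y_q$ be its elements outside $A$. Let $W_i(u)$ be obtained from $W$ by replacing the letter $\bb$ of $y_i$ with $u$. The chains in $(\zero,x\times I)$ that project to this chain, after $x$ is discarded, are of three kinds.
\begin{itemize}
\item The chain contains $x\times\{0\}$ or $x\times\{1\}$. These contribute $2W\bb$.
\item It does not, and $y_i$ is the last element lifted to $y_i\times\{0\}$ or $y_i\times\{1\}$. The cell $y_i\times I$ may be absent or present, so these contribute $2W_i(\bb\be+\bb\bb)$.
\item It contains no cell of the form $y\times\{0\}$ or $y\times\{1\}$. This chain contributes $W_1(\be\bb)$, or $W\be$ if $q=0$.
\end{itemize}
We have $W_i(\bb\be)=W_{i+1}(\be\bb)$ for $i<q$, and $W_q(\bb\be)=W\be$. So the total is
\[
W(\be+2\bb)+\sum_iW_i(\be\bb+\bb\be+2\bb\bb)=W\bc+\sum_iW_i(\bd).
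\]
Summing over all chains proves the lemma.
\end{proof}

\begin{definition}
A \emph{pair} $(S,N)$ of dimension $m\ge2$ consists of a complex $S$ that is an $m$-sphere and a subcomplex $N$ that is an $m$-manifold with nonempty boundary $K$. We call $K$ the \emph{boundary of the pair}. We write $N'$ for the closure of $S\setminus N$, and $N^\circ$ and $N'^\circ$ for the sets of interior cells of $N$ and $N'$. We write $B$ for an $(m+1)$-cell with boundary $S$.

The pair has \emph{level $h$} if
\[
(-1)^h\rchi(N)>0,\qquad\degd\Phi(S)\le h+1,\qquad \degd\Phi(x)\le h-\codim x\quad\text{for all }x\in N^\circ .
\]
\end{definition}

\noindent\textbf{Initial pairs.} For $q\ge2$, glue two $2q$-gons along every second edge, and fill the $q$ holes with digons to obtain a $2$-sphere. The union of the digons gives a pair of level $0$. The union of the two polygons gives a pair of level $1$, since its interior cells are the polygons and the glued edges. In both cases $|\rchi(N)|=q-1$.

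\medskip\noindent\textbf{Thickening.} The \emph{thickening} of $(S,N)$ is the $(m+1)$-dimensional pair
\[
S^+=\partial(B\times_{N'}I),\qquad N^+=N\times_KI .
\]
The interior cells of $N^+$ are the cells $x\times I$ with $x\in N^\circ$. The interior cells of its complement are the cells of $N'^\circ$ and two copies of $B$.

\medskip\noindent\textbf{Branching.} Fix $p\ge2$. We first define a cell decomposition $\Delta$ of $\Sph^2$. Place vertices $o_1,\dots,o_{2p}$ around the equator, with indices taken modulo $2p$. Color the odd ones black and the even ones white. Join $o_1$ to every other black vertex by a \emph{black edge} in the northern hemisphere. Join $o_2$ to every other white vertex by a \emph{white edge} in the southern hemisphere. There are $2p$ faces $\tau_1,\dots,\tau_{2p}$, where $\tau_j$ contains the path $o_jo_{j+1}o_{j+2}$ and is northern exactly when $j$ is odd. Each face is a triangle or a quadrilateral.

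For a subcomplex $\Gamma\subseteq\Delta$ we define a complex $X(\Gamma)$. Start with a single copy of $K$. Then attach:
\begin{itemize}
\item a copy of $N$ for each black vertex, and of $N'$ for each white vertex, along $K$;
\item a copy of $N\times_KI$ for each black edge, and of $N'\times_KI$ for each white edge, along the copies at its endpoints;
\item a copy of $B$ for each equatorial edge, along the copy of $N\cup N'$ at its endpoints;
\item an $(m+2)$-cell for each face $\tau$, along $X(\partial\tau)$.
\end{itemize}
We must check that $X(\partial\tau)$ is a sphere. If $\Gamma$ is a path with exactly one equatorial edge, then $X(\Gamma)$ is a manifold that collapses to $B$. It is therefore a ball, bounded by the copy of $N\cup N'$ at the ends of the path. The cycle $\partial\tau$ is a union of two such paths, as required.

For $1<j<2p$, the face $\tau_j$ meets $\tau_1\cup\dots\cup\tau_{j-1}$ in a path with exactly one equatorial edge. This path consists of $o_jo_{j+1}$ and, when $j\ge3$, the colored edge ending at $o_j$. Hence $X(\tau_1\cup\dots\cup\tau_{2p-1})$ is a ball, and $X(\Delta)$ is an $(m+2)$-sphere.

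Next, $\widetilde N=X(\text{northern hemisphere})$ consists of $p$ balls glued in a row along copies of $N\times_KI$. So it is a manifold with boundary $X(\text{equator})$, and
\begin{equation}\label{eq:chi}
\rchi(\widetilde N)=-(p-1)\,\rchi(N).
\end{equation}
We call $(X(\Delta),\widetilde N)$ the \emph{$p$-fold branching} of $(S,N)$. Its boundary is connected. It consists of $K$, $p$ copies of $N^\circ$, $p$ copies of $N'^\circ$, and $2p$ copies of $B$.

\begin{lemma}\label{lem:level}
Thickening preserves the level and $\rchi(N)$. Branching raises the level by one.
\end{lemma}

\begin{proof}
Let $(S,N)$ have level $h$. Give $B$ codimension $-1$, so that $\degd\Phi(x)\le h-\codim x$ for all $x\in N^\circ\cup\{B\}$. Let $y\in N^\circ$ satisfy $y<x$, and put $t=\codim y-\codim x\ge1$. Since $\Phi[y,x]$ has degree $t-1$,
\[
\degd\big(\Phi(y)\,\bd\,\Phi[y,x]\big)\le(h-\codim y)+1+(t-1)=h-\codim x .
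\]
By Lemma~\ref{lem:pinch}, $\degd\Phi(x\times I)\le h-\codim x$. Since $N^+$ collapses to $N$, this proves the first claim. Taking $x=B$, we also obtain
\[
\Phi(S^+)=\Phi(S)\bc+\Sigma,\qquad \Sigma=\sum_{y\in N^\circ}\Phi(y)\,\bd\,\Phi[y,B],\qquad\degd\Sigma\le h+1 .
\]
Define $\Sigma'$ in the same way from $N'$. It is part of the sum \eqref{eq:ER} for $S$, and all terms of that sum are non-negative by Karu's theorem. Hence $\degd\Sigma'\le\degd\mathcal D(\Phi(S))\le h+2$.

We turn to branching. The sign condition follows from \eqref{eq:chi}. An interior cell of $\widetilde N$ over a black edge is a cell $x\times I$ of codimension $\codim x+1$, so it satisfies the bound for level $h+1$. It remains to treat the facets of $\widetilde N$ and the sphere $X(\Delta)$.

Let $U$ be the set of cells $x\times\{1\}$ and $x\times I$ with $x\in N^\circ$, and define $U'$ likewise. Then $S^+$ consists of $S$, $U$ and two copies of $B$. Lemma~\ref{lem:rec} gives
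\begin{align*}
\Phi_{m+2}(S)&=\Phi(S)\bc, & \Phi_{m+3}(S)&=\Phi(S)(\bc^2-2\bd),\\
\Phi_{m+2}(\delta_B)&=0, & \Phi_{m+3}(\delta_B)&=\Phi(S)\bd .
\end{align*}
Comparing with $\Phi_{m+2}(S^+)=\Phi(S^+)$ and $\Phi_{m+3}(S^+)=\Phi(S^+)\bc$, we find that $\Phi_{m+2}(U)=\Sigma$ and $\Phi_{m+3}(U)=\Sigma\bc$. The same holds for $U'$ and $\Sigma'$.

The boundary of a facet of $\widetilde N$ consists of $S$, two copies of $B$, and one or two copies of $U$. Its \cd-index is $\Phi(S)\bc+\Sigma$ or $\Phi(S)\bc+2\Sigma$, so it has $\degd\le h+1$. Finally, apart from its facets, $X(\Delta)$ consists of $S$, $p-1$ copies each of $U$ and $U'$, and $2p$ copies of $B$. Thus
\[
\Phi(X(\Delta))=\Phi(S)\big(\bc^2+(2p-2)\bd\big)+(p-1)(\Sigma+\Sigma')\bc ,
\]
which has $\degd\le h+2$.
\end{proof}

\subsection{Pairs and the \cd-index}
We now compute the effect of the two operations on a single coefficient.

\begin{proposition}\label{prop:step}
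Let $(S,N)$ be a pair of dimension $m$ with boundary $K$. Let $v$ be a word of degree $m$ with $l$ letters $\bd$. Thicken the pair $r$ times, take the $p$-fold branching, and let $M$ be the boundary of the result.
\begin{enumerate}[(a)]
\item If $r=0$, then
\[
[v\bd]\Phi(M)=(p-1)\Big(2[v]\Phi(K)+\big(\rchi(N)+\rchi(N')\big)\varepsilon(v)\Big)=2(p-1)\,[v]\bar\Phi(K).
\]
\item If $r\ge1$ and the pair has level $h<l+r$, then
\[
[v\bd\bc^r]\Phi(M)=p\Big([v]\Phi(K)+\rchi(N')\,\varepsilon(v)\Big)+C,
\]
where $C$ does not depend on $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(S_r,N_r)$ be the thickened pair and $K_r$ its boundary. We have $[v\bd\bc^r]\Phi(M)=\lambda_{v\bd}(M)$, and cells of dimension greater than $m$ do not contribute to $\lambda_{v\bd}$. The set $N_r'^\circ$ differs from $N'^\circ$ only by such cells. Hence
\begin{equation}\label{eq:split}
[v\bd\bc^r]\Phi(M)=\lambda_{v\bd}(K_r)+p\,\big(\lambda_{v\bd}(N_r^\circ)+\lambda_{v\bd}(N'^\circ)\big).
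\end{equation}

For a cell $x$ of $N'$, consider the sum of $(-1)^{m-\dim y}$ over all $y\in N'^\circ$ with $y\ge x$. If $x\ne\zero$, it equals $1$, because the link of $x$ is a sphere or a ball. If $x=\zero$, it equals $(-1)^m(\chi(N')-\chi(K))=\chi(N')$ by Lefschetz duality. Therefore, as functions, $D_m(N'^\circ)=K+\rchi(N')\delta_\zero$. This gives
\[
\lambda_{v\bd}(N'^\circ)=[v]\Phi(K)+\rchi(N')\,\varepsilon(v),
\]
and the same holds for $N$.

Let $r=0$. Putting $p=1$ in the right side of \eqref{eq:split} gives $\lambda_{v\bd}(S)$, which vanishes because $\Phi_{m+2}(S)=\Phi(S)\bc$. This proves the first equality in (a). The second follows from \eqref{eq:sym}, since $\rchi(N)+\rchi(N')=\chi(S)+\chi(K)-2=-\eta(K)$.

For (b), it suffices to show that $\lambda_{v\bd}(\delta_z)=0$ for each $z\in N_r^\circ$. Let $i=\codim z$, so that $\rho(z)=m+r+1-i$. If $i<r$, then $\rho(z)\ge m+2$ and we are done. If $i\ge r$, then Lemmas~\ref{lem:rec}(c) and~\ref{lem:level} give
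\[
\degd\Phi_{m+2}(\delta_z)\le h-i+\Big\lfloor\frac{i-r+2}{2}\Big\rfloor\le h-r+1\le l .
\]
The word $v\bd$ has $l+1$ letters $\bd$, so it does not occur.
\end{proof}

Call a complex a \emph{hypersurface} if it is connected and PL homeomorphic to the boundary of a pair.

\begin{proposition}\label{prop:main}
Let $w$ be a word \eqref{eq:word} with $s_0\ge2$, and suppose that one of the following holds:
\begin{enumerate}[(I)]
\item $s_0,\dots,s_{k-1}$ are even, and $s_i>0$ for some $i\ge1$;
\item $s_i$ is odd for some $i<k$, and no block has length one.
\end{enumerate}
Then some hypersurface $M$ satisfies $[w]\Phi(M)<0$.
\end{proposition}

\begin{proof}
Put $h=0$ in case (I) and $h=1$ in case (II). In both cases, each block length is either $0$ or greater than $h$. Let $w_l=\bc^{s_0}\bd\cdots\bd\bc^{s_l}$.

Let $(S_{(0)},N_{(0)})$ be the initial pair of level $h$ with parameter $q$, thickened $s_0-2$ times. Obtain $(S_{(l+1)},N_{(l+1)})$ from $(S_{(l)},N_{(l)})$ by thickening $s_{l+1}$ times and taking the $p_{l+1}$-fold branching. The $l$th pair has dimension $|w_l|$ and level $h+l$. Let $K_{(l)}$ be its boundary, and put
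\[
T_l=\frac{[w_l]\Phi(K_{(l)})}{|\rchi(N_{(l)})|},\qquad \varepsilon_l=|\varepsilon(w_l)| .
\]
Then $T_0=1/(q-1)$. We have $\varepsilon_l=2^l$ if $s_0,\dots,s_{l-1}$ are even, and $\varepsilon_l=0$ otherwise.

By Alexander duality, $\rchi(N')=(-1)^{m-1}\rchi(N)$ for a pair of dimension $m$. Also, $|w_l|\equiv s_l\pmod 2$ whenever $\varepsilon_l\ne0$. So Proposition~\ref{prop:step} and \eqref{eq:chi} give
\begin{equation}\label{eq:limit}
\lim_{p_{l+1}\to\infty}T_{l+1}=\begin{cases}T_l-(-1)^{h+s_l}\varepsilon_l&\text{if }s_{l+1}>h,\\[2pt] 2T_l+(-1)^h\big(1-(-1)^{s_l}\big)\varepsilon_l&\text{if }s_{l+1}=0.\end{cases}
\end{equation}
Put $t_0=0$, and define $t_{l+1}$ to be the right side of \eqref{eq:limit} with $t_l$ in place of $T_l$. Choosing $q,p_1,\dots,p_k$ large, in this order, makes $T_k$ as close to $t_k$ as we wish. It remains to see that $t_k<0$.

In case (I), we have $t_{l+1}=t_l-2^l$ if $s_{l+1}>0$, and $t_{l+1}=2t_l$ otherwise. The first alternative occurs at least once, so $t_k<0$.

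In case (II), let $i<k$ be the first index with $s_i$ odd. For $l<i$, the number $t_{l+1}$ is $t_l+2^l$ or $2t_l$. By induction, $t_i\le2^i-1$. Next, $t_{i+1}$ is $t_i-2^i$ or $2(t_i-2^i)$, and is therefore negative. For $l>i$ we have $\varepsilon_l=0$, so $t_{l+1}$ is $t_l$ or $2t_l$. Thus $t_k<0$.
\end{proof}

Words that begin with $\bd$ are handled by duality.

\begin{lemma}\label{lem:prefix}
Let $K$ be a hypersurface of dimension $m-1$ and let $v$ be a word of degree $m$. There is a hypersurface $M$ with $[\bd v]\Phi(M)=2\,[v]\Phi(K)$.
\end{lemma}

\begin{proof}
First, $K^*$ is itself the boundary of a pair. To see this, triangulate the ambient sphere so that a subcomplex subdivides $K^*$. Cut along this subcomplex and insert $K^*\times[-1,1]$. Use the cells $\sigma\times[-1,0]$, $\sigma\times\{0\}$ and $\sigma\times[0,1]$ for $\sigma\in K^*$, and keep the triangulation on the two ends.

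Let $M^*$ be the boundary of the $2$-fold branching of this pair, and let $M$ be its dual. The polynomials $\Phi$ and $\bar\Phi$ agree on words that end in $\bd$. So \eqref{eq:sym} and Proposition~\ref{prop:step}(a) give
\[
[\bd v]\bar\Phi(M)=[v^\rev\bd]\Phi(M^*)=2[v^\rev]\bar\Phi(K^*)=2[v]\bar\Phi(K).
\]
If $m$ is even, then $\eta(M)=\eta(K)=0$. If $m$ is odd, counting cells gives $\chi(M)=4-\chi(K)$. In both cases $\eta(M)=-\eta(K)$. Since $\varepsilon(\bd v)=-2\varepsilon(v)$, the lemma follows from \eqref{eq:sym}.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Theorem~\ref{thm:B}(2)]
We first show, by induction on $k$, that every unsafe word $w$ has a negative coefficient on some hypersurface. An unsafe word has $k\ge1$ and $s_0\ne1$.

\medskip\noindent\textbf{Case 1: $s_0=0$.} Write $w=\bd v$. If $v$ is unsafe, use induction and Lemma~\ref{lem:prefix}. Suppose that $v$ is safe. It cannot satisfy (i), since then $w$ would too. Going through the lists (ii) and (iii), we see that $w$ is $\bd^3\bc^{n-6}$, or that $n$ is even and $w$ is $\bd\bc^{n-6}\bd^2$ or $\bd^2\bc^{n-6}\bd$. In each case $\varepsilon(w)=-8$. By \eqref{eq:product}, the hypersurface $\Sph^1\times\Sph^{n-2}$ gives a negative coefficient.

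\medskip\noindent\textbf{Case 2: $s_0\ge2$.} If $s_i$ is odd for some $i<k$, then no block has length one, because $w$ is unsafe. So Proposition~\ref{prop:main}(II) applies. Otherwise Proposition~\ref{prop:main}(I) applies, unless $w=\bc^{s_0}\bd^k$ with $s_0$ even. In that case $n$ is even and $k\ge3$. Then $w^\rev$ is an unsafe word covered by Case~1, and we pass to the dual complex using \eqref{eq:dual}.

\medskip
Now suppose that $[w]\Phi(M)<0$. Remove an open facet $\sigma$ from $M$, and glue two copies of what remains along $\partial\sigma$. The result is a closed connected PL manifold. By Lemma~\ref{lem:rec}, its \cd-index is $2\Phi(M)-\Phi(\sigma)\bc$. Since $\Phi(\sigma)$ is non-negative, the new coefficient of $w$ is at most $2[w]\Phi(M)$. Repeating this shows that $[w]\Phi$ is unbounded below.
\end{proof}

\begin{corollary}
In every dimension at least $4$, there are regular CW decompositions of closed connected PL manifolds whose \cd-index has a negative coefficient. Their face posets are not $SE$-partitionable. In odd dimensions, they are Eulerian and Buchsbaum.
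\end{corollary}

\begin{proof}
The word $\bc^2\bd\bc^{n-4}$ is unsafe for $n\ge5$. By \cite[Theorem~B]{CGS}, an $SE$-partitionable poset has a non-negative \cd-index.
\end{proof}

\section{Future Directions}\label{sec:future}

Theorem~\ref{thm:B} decides every sign, but we have not shown that the inequality in Theorem~\ref{thm:A} is optimal for all Betti numbers. Remark~\ref{rem:sharp} gives equality for one topological type in each dimension.

\begin{question}
Fix a word $w$ and an integer $j\ge1$. Does the connected sum of $g$ copies of $\Sph^j\times\Sph^{n-1-j}$ have a regular CW decomposition that attains the bound for $w$ up to $o(g)$?
\end{question}

Our examples make heavy use of cells that meet in more than one face. Negative coefficients also occur when the face poset is a lattice. For odd $n$, the coefficient of $\bc^{n-2}\bd$ is the number of facets minus $\chi$. So the dual of the $16$-vertex triangulation of the K3 surface \cite{CK} has $[\bc^3\bd]\Phi=16-24=-8$.

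\begin{question}
Which words have a non-negative coefficient for all connected homology manifolds that are lattices? Is the \cd-index of such a lattice non-negative when the dimension is odd?
\end{question}

Finally, the proof of Theorem~\ref{thm:A} needs Cohen--Macaulay links. It therefore does not answer the question, raised in \cite{CGS}, of whether every semi-Eulerian simplicial pseudomanifold has a non-negative \cd-index.

\begin{thebibliography}{99}

\bibitem{Ba} M.~M.~Bayer, \emph{Signs in the cd-index of Eulerian partially ordered sets}, Proc. Amer. Math. Soc. \textbf{129} (2001), 2219--2225.

\bibitem{BK} M.~M.~Bayer and A.~Klapper, \emph{A new index for polytopes}, Discrete Comput. Geom. \textbf{6} (1991), 33--47.

\bibitem{BLSWZ} A.~Bj\"orner, M.~Las Vergnas, B.~Sturmfels, N.~White and G.~M.~Ziegler, \emph{Oriented Matroids}, 2nd ed., Cambridge University Press, 1999.

\bibitem{CK} M.~Casella and W.~K\"uhnel, \emph{A triangulated K3 surface with the minimum number of vertices}, Topology \textbf{40} (2001), 753--772.

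\bibitem{CGS} F.~Caster, D.~Guyer and J.~A.~Samper, \emph{Poset partitions and the combinatorics of the cd-index}, arXiv:2602.02913.

\bibitem{Eh} R.~Ehrenborg, \emph{$k$-Eulerian posets}, Order \textbf{18} (2001), 227--236.

\bibitem{EK} R.~Ehrenborg and K.~Karu, \emph{Decomposition theorem for the cd-index of Gorenstein* posets}, J. Algebraic Combin. \textbf{26} (2007), 225--251.

\bibitem{ER} R.~Ehrenborg and M.~Readdy, \emph{Coproducts and the cd-index}, J. Algebraic Combin. \textbf{8} (1998), 273--299.

\bibitem{GW} D.~Guyer and A.~Waugh, \emph{Interpretations of the cd-index}, arXiv:2610.25491.

\bibitem{JSV} M.~Juhnke-Kubitzke, J.~A.~Samper and L.~Venturello, \emph{The cd-index of semi-Eulerian posets}, arXiv:2405.05812.

\bibitem{Ka} K.~Karu, \emph{The cd-index of fans and posets}, Compos. Math. \textbf{142} (2006), 701--718.

\bibitem{KN} L.~H.~Kauffman and W.~D.~Neumann, \emph{Products of knots, branched fibrations and sums of singularities}, Topology \textbf{16} (1977), 369--393.

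\bibitem{MY} S.~Murai and K.~Yanagawa, \emph{Squarefree $P$-modules and the cd-index}, Adv. Math. \textbf{265} (2014), 241--279; arXiv:1310.3888.

\bibitem{No} I.~Novik, \emph{Lower bounds for the cd-index of odd-dimensional simplicial manifolds}, European J. Combin. \textbf{21} (2000), 533--541.

\bibitem{NS} I.~Novik and E.~Swartz, \emph{Socles of Buchsbaum modules, complexes and posets}, Adv. Math. \textbf{222} (2009), 2059--2084.

\bibitem{RS} C.~P.~Rourke and B.~J.~Sanderson, \emph{Introduction to Piecewise-Linear Topology}, Springer, 1972.

\bibitem{St} R.~P.~Stanley, \emph{Flag $f$-vectors and the cd-index}, Math. Z. \textbf{216} (1994), 483--499.

\end{thebibliography}

\end{document}
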